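\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[On log BPS series of square-zero Looijenga pairs]{On log BPS series of square-zero Looijenga pairs,\\ rational multisections, and\\ a positivity conjecture of Mizuno}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}


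\begin{abstract}
Gross, Hacking, and Keel attached to a Looijenga pair virtual counts of rational curves meeting the boundary in one point. When the boundary is a nef cycle of $n$ curves with square zero, the generating series of these counts are mock modular. Mizuno conjectured that the associated BPS series of height $m$ still has nonnegative coefficients after multiplication by $\eta^{m(12-n)}$. We prove this conjecture for all $m$ and $n$, and we extend it to all blow-ups of such pairs along the boundary. More precisely, we write the product as a sum over irreducible rational multisections of an elliptic surface, in which every term has nonnegative integer coefficients. As an application, we express the Euler characteristics of moduli spaces of stable bundles on $\PP^2$, for any rank and coprime degree, as weighted counts of multisections. In rank two these are the Hurwitz class numbers found by Klyachko.
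\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bryan and Leung \cite{BL} counted rational curves on K3 surfaces and on the rational elliptic surface by specializing to a surface on which every relevant curve is a section together with covers of nodal fibers. They found that each nodal fiber multiplies the generating series by $1/(q)_\infty$, where $(q)_\infty:=\prod_{i\ge1}(1-q^i)$. A similar factor is familiar from moduli of sheaves. Yoshioka \cite{Yo} showed that passing from vector bundles to torsion-free sheaves of rank $r$ on $\PP^2$ multiplies the series of Euler characteristics by $(q)_\infty^{-3r}$. In rank two, Klyachko \cite{Kl} evaluated the series for bundles in terms of Hurwitz class numbers, and Vafa and Witten \cite{VW} used this evaluation to test S-duality.

The two subjects meet in the log Gromov--Witten invariants from which Gross, Hacking, and Keel \cite{GHK1} built mirrors of log Calabi--Yau surfaces. Arg\"uz and Bousseau \cite{AB} identified the Vafa--Witten invariants of $\PP^2$ with the log invariants of a rational elliptic surface relative to a fiber of type $I_9$. Arg\"uz \cite{Ar} conjectured that invariants relative to such singular fibers always form mock modular series. Mizuno \cite{Mi} proved this for the one-pointed genus-zero invariants of all square-zero Looijenga pairs. On numerical evidence, he also conjectured that the BPS series stay nonnegative when the expected Bryan--Leung factor is removed \cite[Conjecture D]{Mi}. Before the factor is removed, nonnegativity follows from work of Bousseau \cite{Bo1} and of Davison and Mandel \cite{DM}.

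In this paper we prove Mizuno's conjecture. There are two obstacles to extending the argument of Bryan and Leung from sections to multisections. First, the horizontal part of a stable map can be reducible or multiply covered. We avoid this by counting curves through a primitive point of the boundary. The principle that BPS numbers are such counts goes back to Takahashi \cite{Ta}. It was formulated for del Pezzo surfaces in \cite{CGKT} and proved for a smooth plane cubic by Bousseau \cite{Bo2}.

Second, a multisection can be tangent to a nodal fiber or pass through its node. We cannot perturb this away, because the elliptic surface may be rigid. We instead pass to a nearby surface with no fibration, as Chen \cite{Ch} did for K3 surfaces, and describe its curves by factorizations of polynomials. Counting these factorizations gives products of Gaussian binomial coefficients with positive multiplicities.

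The rest of the introduction has three parts. In Section \ref{ss:bps} we define the invariants, in Section \ref{ss:conj} we state the conjecture, and in Section \ref{ss:known} we recall some evaluations.

\subsection{Looijenga pairs and log BPS numbers}\label{ss:bps}
A \emph{Looijenga pair} $(X,B)$ is a smooth complex projective rational surface with a singular nodal curve $B\in|-K_X|$. A \emph{toric blow-up} is the blow-up of a node of $B$, with the reduced total transform as the new boundary. An \emph{interior blow-up} is the blow-up of a smooth point of $B$, with the strict transform as the new boundary.

After toric blow-ups, the components of $B$ are smooth and any given contact direction corresponds to a component $B_0$. Let $X^\circ$ be the complement of the other components, and let $B_0^\circ:=B_0\cap X^\circ\cong\C^*$. Put
\[
\Lambda:=\{\alpha\in\Pic X:\ \alpha\cdot B'=0\text{ for all components }B'\ne B_0\},\qquad \kappa(\alpha):=\alpha\cdot B_0 .
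\]
For $\beta\in\Lambda$ with $\kappa=\kappa(\beta)>0$, let $M_\beta$ be the moduli space of genus-zero stable maps of class $\beta$ to $X^\circ$ relative to $B_0^\circ$, with one contact point. It is proper of virtual dimension zero, and
\[
N_\beta:=\deg[M_\beta]^{\vir}
\]
is invariant under toric blow-ups and deformations of the pair \cite[Section 3.1]{GHK1}. The \emph{log BPS number} is
\begin{equation}\label{eq:bps}
\Omega_\beta:=\sum_{r\mid\beta}\frac{\mu(r)(-1)^{\kappa-\kappa/r}}{r^2}N_{\beta/r},
\end{equation}
where $\mu$ is the M\"obius function.

\subsection{Square-zero pairs and Mizuno's conjecture}\label{ss:conj}
A Looijenga pair $(Y,D)$ is \emph{square-zero} if $D$ is nef and $D^2=0$. These are the $q$-Painlev\'e surfaces. The number $n$ of components of $D$ satisfies $1\le n\le 9$, and we put
\[
\nu:=12-n .
\]
For a blow-up $(X,B)$ of $(Y,D)$, we denote by $F\in\Lambda$ the pull-back of the class of $D$. The \emph{height} of $\beta$ is $m:=\beta\cdot F$. We define the Laurent series
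\begin{equation}\label{eq:g}
g_\beta(q):=(q)_\infty^{m\nu}\sum_{d\in\Z}\Omega_{\beta+dF}\,q^d .
\end{equation}
If $X\to Y$ is a composition of toric blow-ups, then $\kappa(\beta)>0$ implies $m>0$. In this case the series \eqref{eq:g} are, up to rational powers of $q$, the series $g^{\mathrm{BPS}}_{m,k,\lambda}$ of \cite[Section 1.2]{Mi}.

\begin{conjecture}[{\cite[Conjecture D]{Mi}}]\label{conj}
If $(X,B)$ is obtained from a square-zero pair by toric blow-ups and $\kappa(\beta)>0$, then the coefficients of $g_\beta(q)$ are nonnegative integers.
\end{conjecture}

\subsection{Evaluations in height two}\label{ss:known}
Let $n=9$ and $m=2$, and let $H$ be the Hurwitz class number, with $H(0)=-1/12$. By \cite{Kl,Yo,AB}, see also \cite[Section 5]{Ar}, the series \eqref{eq:g} are, up to powers of $q$,
\begin{gather}
3\sum_{d\ge1}H(4d-1)q^d=q+3q^2+3q^3+6q^4+\cdots,\label{eq:odd}\\
3\sum_{d\ge0}H(4d)q^d+\frac14\Big(\sum_{a\in\Z}(-1)^aq^{a^2}\Big)^3=6q^2+2q^3+6q^4+12q^6+\cdots.\label{eq:even}
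\end{gather}
The theta function in \eqref{eq:even} comes from the term $r=2$ of \eqref{eq:bps}. It cancels the class number completely at $q^5$. Thus the multiple cover correction is not a small error term.

\section{New results}

In Section \ref{ss:pos} we state the positivity theorem. In Section \ref{ss:exp} we give the expansion from which it follows. In Section \ref{ss:bundles} we apply both to sheaves on $\PP^2$.

\subsection{Positivity in every height}\label{ss:pos}

\begin{theorem}\label{thm:pos}
Let $(X,B)$ be obtained from a square-zero pair by any sequence of toric and interior blow-ups. Let $\beta\in\Lambda$ have $\kappa=\kappa(\beta)>0$ and height $m>0$. Then every coefficient of $g_\beta(q)$ is a nonnegative integer divisible by $\kappa$. In particular, Conjecture \ref{conj} is true.
\end{theorem}

\subsection{An expansion in terms of multisections}\label{ss:exp}
For $P\in B_0^\circ$ we define the \emph{period character}
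\[
\psi_P\colon\Lambda\to\Pic^0(B)\cong\C^*,\qquad \psi_P(\alpha):=\mathcal O_X(\alpha)|_B\otimes\mathcal O_B(-\kappa(\alpha)P).
\]
In the setting of Theorem \ref{thm:pos}, we call $(X,B,P)$ \emph{adapted} to $\beta$ if
\begin{enumerate}
\item[(A1)] $\ker\psi_P=\Z\beta+\Z F$;
\item[(A2)] $|F|$ defines an elliptic fibration $\pi\colon X\to\PP^1$ with $B\subset\pi^{-1}(\infty)$, whose singular fibers over $\C$ are $\nu$ irreducible nodal curves.
\end{enumerate}
We will see that an adapted triple exists in every deformation class.

An \emph{$\A^1$-curve through $P$} is an irreducible curve $C\subset X$ with a normalization $f\colon\PP^1\to X$ such that $f^{-1}(B)=\{\infty\}$ and $f(\infty)=P$. The map $f$ is an isolated point of $M_{[C]}$. We write $\mult(C)$ for the length of $M_{[C]}$ at this point. We call $C$ \emph{transverse} if $\pi\circ f$ is unramified over the $\nu$ critical values of $\pi$ in $\C$.

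\begin{theorem}\label{thm:exp}
Let $(X,B,P)$ be adapted to $\beta$. Then
\[
g_\beta(q)=\kappa\sum_C q^{d_C}G_C(q),
\]
where $C$ runs over the $\A^1$-curves through $P$ with class of the form $\beta+d_CF$. Only finitely many $C$ have $d_C$ below a given bound, and
\begin{enumerate}
\item $G_C(q)$ is a power series with nonnegative integer coefficients;
\item $G_C(0)=\mult(C)\ge1$;
\item $G_C(q)$ is constant if and only if $C$ is transverse.
\end{enumerate}
\end{theorem}

For $m=1$ every $C$ is transverse, and we recover the factor of Bryan and Leung.

\subsection{Stable bundles on the projective plane}\label{ss:bundles}
Let $(Y,D)$ be the rational elliptic surface with singular fibers $I_9,I_1,I_1,I_1$, where $D$ is the first of these. For $r>0$ and $-r<c_1\le0$, Arg\"uz and Bousseau attach to the Chern classes $(r,c_1,c_2)$ a curve class $\beta(r,c_1,c_2)$ of height $r$ on a toric blow-up of $Y$. We recall its properties in Section \ref{s:final}.

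Let $I(r,c_1,c_2)$ be the Euler characteristic of the intersection cohomology of the moduli space of Gieseker semistable sheaves on $\PP^2$. We set it equal to zero if there are no stable sheaves. For $\gcd(r,c_1)=1$, let $M^{\mathrm{lf}}(r,c_1,c_2)$ be the moduli space of stable vector bundles.

\begin{corollary}\label{cor:bundles}
The coefficients of $(q)_\infty^{3r}\sum_{c_2}I(r,c_1,c_2)q^{c_2}$ are nonnegative multiples of $\gcd(r,3c_1)$. If $\gcd(r,c_1)=1$, then
\[
\sum_{c_2}\chi\big(M^{\mathrm{lf}}(r,c_1,c_2)\big)q^{c_2}=\sum_{c_2}q^{c_2}\sum_{[C]=\beta(r,c_1,c_2)}G_C(q),
\]
where the inner sum is over all $\A^1$-curves of the indicated class.
\end{corollary}

In particular, $\chi(M^{\mathrm{lf}}(r,c_1,c_2))$ is at least the number of $\A^1$-curves of class $\beta(r,c_1,c_2)$, counted with multiplicity. Equality holds if the curves belonging to smaller $c_2$ are transverse. For $r=2$ the left-hand side is the class number series \eqref{eq:odd}.

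\section{Overview of the paper}

Section \ref{s:prelim} collects facts on toric models, periods, and relative stable maps. In Section \ref{s:adapted} we construct adapted triples. In Section \ref{s:primitive} we show that $\Omega_\beta/\kappa$ is the virtual number of curves through a primitive point. Section \ref{s:local} contains the main argument, the computation of the contribution of one multisection with all its attached fibers. In Section \ref{s:final} we deduce Theorems \ref{thm:pos} and \ref{thm:exp} and Corollary \ref{cor:bundles}.

\section{Technical preliminaries}\label{s:prelim}

After toric blow-ups, every Looijenga pair $(X,B)$ has a \emph{toric model} \cite[Proposition 1.3]{GHK1}. This means that it is obtained from a toric pair $(\overline X,\overline B)$ by interior blow-ups at points $P_1,\dots,P_J$. The points become distinct after a deformation. They are automatically distinct if $X\setminus B$ contains no $(-2)$-curve.

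Let $E_j$ be the exceptional curves. Let $u_j\in\Z^2$ be the primitive ray generator of the component containing $P_j$, and let $u_0$ be that of $B_0$. For $\alpha\in\Lambda$ we have
\[
\sum_j(\alpha\cdot E_j)u_j+\kappa(\alpha)u_0=0,
\]
and $\alpha\mapsto(\alpha\cdot E_j)_j$ embeds $\Lambda$ as a saturated sublattice of $\Z^J$.

On the open orbit of the toric divisor with generator $u$, we use as coordinate the monomial $\xi$ with exponent $\det(u,\cdot)$. Suppose that a curve in $\overline X$ cuts out on $\overline B$ a divisor $\sum w_iP_i'$ supported on these orbits. Vieta's formula on the edges of its Newton polygon gives
\begin{equation}\label{eq:vieta}
\prod_i\big(-\xi(P_i')\big)^{w_i}=1 .
\end{equation}
Correspondingly, for a suitable identification of $\Pic^0(B)$ with $\C^*$, we have \cite[Section 2]{GHK2}
\begin{equation}\label{eq:period}
\psi_P(\alpha)=\big(-\xi(P)\big)^{\kappa(\alpha)}\prod_j\big(-\xi(P_j)\big)^{\alpha\cdot E_j}.
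\end{equation}

We will use the following property of relative stable maps \cite{Li}. Compose such a map with the contraction of its expanded target. Then each connected component of the preimage of the relative divisor contains a contact point. Our relative divisors are affine curves, so each such component is mapped to a point.

Hence the image of a map in $M_\beta$ meets $B$ at a single point $P$. Every irreducible curve in the image has its class in $\ker\psi_P$. In particular $\psi_P(\beta)=1$, an equation with exactly $\kappa$ solutions $P$. So $M_\beta$ is a disjoint union of open and closed pieces $M_\beta^P$, and we put $N_\beta^P:=\deg[M_\beta^P]^{\vir}$.

The next two lemmas are standard, and we include the short proofs.

\begin{lemma}\label{lem:rigid}
Let $f_\lambda\colon\PP^1\to X^\circ$ be a holomorphic family over a connected smooth curve, with $f_\lambda^*B=\kappa\cdot\infty$. Then the image of $f_\lambda$ does not depend on $\lambda$. Consequently each class contains only finitely many $\A^1$-curves.
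\end{lemma}

\begin{lemma}\label{lem:shape}
Suppose that $\psi_P(\beta)=1$ and that $\kappa(\beta)$ divides $\kappa(\alpha)$ for all $\alpha\in\ker\psi_P$. Then every map in $M^P_\beta$ has unexpanded target. It consists of the normalization of one $\A^1$-curve through $P$, together with trees mapping to $X\setminus B$. If $\ker\psi_P=\Z\beta$, then there are no trees, $M_\beta^P$ is a finite scheme, and its virtual class is its fundamental class.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Let $\omega$ be a two-form on $X$ with divisor $-B$. Pull it back to the total space of the family and contract with $\partial_\lambda$. On each $\PP^1$ we obtain a one-form with at most a simple pole at $\infty$ and no other pole. Such a form is zero, so the total map has rank one. The last assertion follows because the maps of a given class form a scheme of finite type.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shape}]
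Each curve in the image has intersection number with $B_0$ equal to a nonnegative multiple of $\kappa(\beta)$. So exactly one noncontracted component of the domain meets $B$, and it maps birationally onto its image. The preimage of $P$ is connected and the domain is a tree. Therefore this preimage meets the rest of the domain in one point, and stability forces it to be that point.

If $\ker\psi_P=\Z\beta$, then $X\setminus B$ contains no complete curve, so there are no trees. The maps have no automorphisms and are finite in number by Lemma \ref{lem:rigid}. Thus $M_\beta^P$ is a scheme of the expected dimension.
\end{proof}

\section{Adapted elliptic surfaces}\label{s:adapted}

\begin{proposition}\label{prop:adapted}
In the setting of Theorem \ref{thm:pos}, some deformation of $(X,B)$ carries a point $P$ such that $(X,B,P)$ is adapted to $\beta$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:adapted}]
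Take a toric model of $(Y,D)$ and perform the remaining interior blow-ups on it. After a deformation, this gives a toric model of $(X,B)$ with distinct centers $P_j$. Moving the centers does not change the self-intersections of boundary components. So the deformed pairs are again blow-ups of square-zero pairs.

The surface $Y$ contains a $(-1)$-curve, which has intersection number one with $D$. Hence $F$ is primitive. Write the image of $\beta$ in the lattice $\Lambda/\Z F$ as $\delta\beta_1$, with $\beta_1$ primitive. Let $\Psi$ be the set of characters of $\Lambda/\Z F$ that send $\beta_1$ to $e^{2\pi i/\delta}$. It is a translate of a subtorus, and a very general $\psi\in\Psi$ has kernel $\Z\beta+\Z F$ in $\Lambda$.

Every character of $\Lambda$ extends to $\Z^J$. By \eqref{eq:period} we can therefore choose $P$ and the $P_j$ so that $\psi_P=\psi$. The $P_j$ are distinct. Indeed, $P_j=P_{j'}$ would put $E_j-E_{j'}$ in the kernel, whereas the classes in the kernel with $\kappa=0$ are multiples of $F$ and have square zero. This proves (A1).

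Since $\psi(F)=1$, the bundle $\mathcal O_D(D)$ is trivial. As $H^1(\mathcal O_Y)=0$, the system $|D|$ is a base-point-free pencil. It defines an elliptic fibration with fiber $D$ over $\infty$, and a $(-1)$-curve is a section. A component of any other fiber has class in $\ker\psi$ and $\kappa=0$, so its class is $F$. The other singular fibers are therefore $c$ cuspidal curves and $\nu-2c$ nodal curves, for some $c\ge0$.

It remains to show that $c=0$ for very general $\psi$. The $j$-invariant of the fibration has degree $12-2c$ and has $1+\nu-2c$ distinct poles. The Weierstrass coefficients have degrees $4$ and $6$, and both vanish at the cusps, where $j=0$. So $j$ takes the value $0$ at no more than $4$ points, and the value $1728$ at no more than $6-c$ points. By Riemann--Hurwitz, the number of its other critical values is at most
\[
(1+\nu-2c)+4+(6-c)-(12-2c)-2=9-n-c .
\]
The function $j$ determines the fibration, since a nontrivial quadratic twist would have a nonreduced fiber. Hence the pairs $(Y,D)$ with $c$ cusps depend on at most $9-n-c$ parameters.

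Let $K\subset\Pic Y$ be the orthogonal complement of the components of $D$, viewed inside $\Lambda$. Then $K/\Z F$ has rank $9-n$. Because $\kappa$ vanishes on $K$ but not on $\beta_1$, restriction maps $\Psi$ onto the character torus of $K/\Z F$. An isomorphism class of pairs $(Y,D)$ gives only countably many characters of $K$. Comparing dimensions shows that $c=0$ for very general $\psi$.
\end{proof}

\section{Log BPS numbers as counts at a primitive point}\label{s:primitive}

In this section $(X,B)$ is any Looijenga pair such that $X\setminus B$ contains no $(-2)$-curve. We refine the degeneration formula of Gross, Pandharipande, and Siebert \cite{GPS} by the position of the contact point. Related refinements by roots of unity appear in \cite{BC}, and rescaling of tropical curves is used to prove multiple cover formulas in \cite{Bl}.

\begin{proposition}\label{prop:primitive}
Let $\beta=\delta\beta_0$, with $\beta_0\in\Lambda$ primitive and $\kappa=\kappa(\beta)>0$. If $\psi_P(\beta_0)$ is a primitive $\delta$-th root of unity, then $\Omega_\beta=\kappa N_\beta^P$.
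\end{proposition}

We first choose a toric model with no center on $B_0$. Starting from any toric model, we add the ray $-u_0$ to the fan. Then $B_0$ is a section of a ruling of $\overline X$. The fiber through a center on $B_0$ contains no other center, as there are no $(-2)$-curves in $X\setminus B$. We contract the strict transforms of these fibers in place of the corresponding $E_j$.

Put $b_j:=\beta\cdot E_j$. No $E_j$ lies in $X^\circ$. So if some $b_j<0$, then all the spaces $M_{\beta/r}$ are empty and there is nothing to prove. Otherwise, let $\bw$ run over the $J$-tuples of partitions of $b_1,\dots,b_J$. We list all the parts of $\bw$ as $w_1,\dots,w_\ell$ and set $w_0:=\kappa$.

Let $M(\bw)$ be the space of genus-zero relative stable maps to $\overline X$ minus its torus-fixed points, with contact orders $w_0,\dots,w_\ell$ along the corresponding divisors. It has virtual dimension $\ell$. Evaluation at the last $\ell$ contact points is a proper map to $(\C^*)^\ell$ \cite[Proposition 4.2]{GPS}. Let $N^{\mathrm{rel}}(\bw)$ be its virtual degree. By \cite[Propositions 5.2, 5.3, Theorems 3.4, 4.4]{GPS},
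\begin{equation}\label{eq:gps}
N_\beta=\sum_{\bw}n(\bw),\qquad
n(\bw)=\frac{N^{\mathrm{rel}}(\bw)}{|\mathrm{Aut}\,\bw|}\prod_{i=1}^\ell\frac{(-1)^{w_i-1}}{w_i}
=\frac{N^{\mathrm{trop}}(\bw)}{|\mathrm{Aut}\,\bw|}\prod_{i=1}^\ell\frac{(-1)^{w_i-1}}{w_i^2}.
\end{equation}
Here $N^{\mathrm{trop}}(\bw)$ counts plane tropical trees with $\ell$ fixed ends and one free end, with Mikhalkin multiplicities. We put
\[
\sigma:=\kappa+\sum_jb_j=\sum_{i=0}^\ell w_i .
\]

\begin{lemma}\label{lem:refined}
Let $g:=\gcd(w_1,\dots,w_\ell)$, which divides $\beta$ and $\kappa$. The contribution of $\bw$ to $N_\beta^P$ is $g\,n(\bw)/\kappa$ if $\psi_P(\beta/g)=(-1)^{\sigma-\sigma/g}$, and it is zero otherwise.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:primitive}]
Let $A_g$ be the sum of the terms $n(\bw)$ with greatest common divisor $g$. The root of unity $\psi_P(\beta/g)$ has order exactly $g$. So Lemma \ref{lem:refined} gives
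\begin{equation}\label{eq:NP}
\kappa N_\beta^P=\begin{cases}A_1+2A_2&\text{if }\sigma\equiv2\pmod4,\\ A_1&\text{otherwise.}\end{cases}
\end{equation}

A tropical tree in \eqref{eq:gps} has $\ell-1$ trivalent vertices. Dividing all its weights by $r$ divides the multiplicity of each vertex by $r^2$. Hence, for $r\mid g$,
\[
n(\bw/r)=(-1)^{(\sigma-\kappa)-(\sigma-\kappa)/r}\,r^2\,n(\bw).
\]
Substituting into \eqref{eq:bps} gives
\[
\Omega_\beta=\sum_{g\mid\delta}A_g\sum_{r\mid g}\mu(r)(-1)^{\sigma-\sigma/r}.
\]
For squarefree $r$, the sign $(-1)^{\sigma-\sigma/r}$ is negative exactly when $r$ is even and $\sigma\equiv2\pmod 4$. So the inner sum is $1$ for $g=1$, is $2$ for $g=2$ and $\sigma\equiv2\pmod4$, and is zero in all other cases. This agrees with \eqref{eq:NP}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:refined}]
The degeneration that gives \eqref{eq:gps} leaves $B_0^\circ$ unchanged. On every fiber of it, the contact point on $B_0^\circ$ is one of the $\kappa$ solutions of $\psi_P(\beta)=1$. For the special fiber this is \eqref{eq:vieta}. The contact point is therefore locally constant, and the degeneration formula holds for each $P$ separately.

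By \eqref{eq:vieta}, evaluation at all the contact points is a proper map
\[
\mathrm{ev}\colon M(\bw)\to\mathbb T:=\Big\{(\xi_0,\dots,\xi_\ell):\ \prod_{i=0}^\ell(-\xi_i)^{w_i}=1\Big\}.
\]
The variety $\mathbb T$ has $g$ components, distinguished by the value of $\prod(-\xi_i)^{w_i/g}$. Each is \'etale of degree $\kappa/g$ over $(\C^*)^\ell$. In the formula for $N^P_\beta$, the number $N^{\mathrm{rel}}(\bw)$ is replaced by the coefficient in $\mathrm{ev}_*[M(\bw)]^{\vir}$ of the component with value $\psi_P(\beta/g)$. So it suffices to show that a component contained in the image of $\mathrm{ev}$ has value $(-1)^{\sigma-\sigma/g}$.

Take a stable map over a very general point of such a component. All multiplicative relations among the $-\xi_i$ then have exponent vector proportional to $(w_0,\dots,w_\ell)$. In particular the $\ell+1\ge2$ boundary points are distinct, and their preimages are connected. By \eqref{eq:vieta}, each noncontracted component of the domain passes through all of these points. Since the domain is a tree, there is only one such component, and it meets each preimage once.

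On this component the map is a constant times a product of cocharacters $(s-s_i)^{w_iv_i}$, where the $v_i$ are the relevant ray generators. It is therefore the $g$-th power, in the torus, of a map with contact orders $w_i/g$. Let $\tilde\xi_i$ be the boundary coordinates of the latter map. Then $\xi_i=\tilde\xi_i^{\,g}$, and $\prod\tilde\xi_i^{\,w_i/g}=(-1)^{\sigma/g}$ by \eqref{eq:vieta}. Hence
\[
\prod_i(-\xi_i)^{w_i/g}=(-1)^{\sigma/g}(-1)^{\sigma}.\qedhere
\]
\end{proof}

\section{The contribution of a multisection}\label{s:local}

Let $(X,B,P)$ be adapted to $\beta$, and let $C$ be an $\A^1$-curve through $P$ with class in $\beta+\Z F$. We may assume that $[C]=\beta$. Let $M_{C,d}\subset M^P_{\beta+dF}$ be the locus of maps whose image contains $C$. By Lemmas \ref{lem:rigid} and \ref{lem:shape} it is open and closed. Its points consist of the normalization $f_0\colon\PP^1\to X$ of $C$ and of trees that map to the nodal fibers with total degree $d$. We define
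\[
Z_C(q):=\sum_{d\ge0}\deg[M_{C,d}]^{\vir}q^d,\qquad G_C(q):=(q)_\infty^{m\nu}Z_C(q).
\]

\begin{theorem}\label{thm:local}
The series $G_C(q)$ has properties \textup{(1)--(3)} of Theorem \ref{thm:exp}.
\end{theorem}

We fix $R\ge2$ and compute modulo $q^{R+1}$. We also fix an even integer $L\ge4R+4$. After setting up the geometry we state four propositions and deduce the theorem from them. Their proofs occupy the end of the section.

\subsection{A deformation and its local models}
Take a toric model and an index $j$ with $F\cdot E_j\ne0$. Replace $\xi(P_j)$ by $e^{\epsilon}\xi(P_j)$. This gives a family $\mathcal X\to\Delta$ of pairs over a small disc, with fibers $X_\epsilon$ and $X_0=X$.

For each $d$, the point $P$ extends uniquely to a holomorphic family of boundary points whose period characters $\psi_{d,\epsilon}$ are trivial on $\beta+dF$. By \eqref{eq:period}, each $\psi_{d,\epsilon}(\alpha)$ is holomorphic in $\epsilon$, and $\psi_{d,\epsilon}(F)$ is not constant. So (A1) shows that, outside a countable set of $\epsilon$,
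\begin{equation}\label{eq:generic}
\ker\psi_{d,\epsilon}=\Z(\beta+dF)\qquad\text{for all }d.
\end{equation}
We call such $\epsilon$ \emph{generic}.

The moduli space of maps of class $\beta+dF$ is proper over $\Delta$. After shrinking $\Delta$, it has an open and closed piece with central fiber $M_{C,d}$. Let $M_{C,d}(\epsilon)$ be the fibers of this piece. Deformation invariance and Lemma \ref{lem:shape} give
\begin{equation}\label{eq:length}
\deg[M_{C,d}]^{\vir}=\operatorname{length}M_{C,d}(\epsilon)\qquad\text{for small generic }\epsilon.
\end{equation}

The map $h:=\pi\circ f_0$ has degree $m$. Let $s_i\in\C$ be the points that $f_0$ sends to the nodal fibers over $\C$, and let $e_i$ be the ramification index of $h$ at $s_i$. Then
\begin{equation}\label{eq:sume}
\sum_ie_i=m\nu .
\end{equation}

Fix $i$, and pass to the universal cover of a neighborhood in $\mathcal X$ of the nodal fiber through $f_0(s_i)$. Over $\epsilon=0$ this is the covering of the Tate curve \cite{Ko2}, in which the fiber becomes an infinite chain of $(-2)$-curves. Choose a lift of $f_0$ near $s_i$. Choose a subchain $\Gamma_1,\dots,\Gamma_{L-1}$ such that the lift of $f_0(s_i)$ lies on $\Gamma_{L/2}$. Near the subchain, the central fiber is the minimal resolution of $xy=t^L$. Here $t$ is a local coordinate on the base of $\pi$, and $x$ vanishes to order $j$ along $\Gamma_j$.

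Brieskorn's simultaneous resolution is a versal deformation of this minimal resolution \cite{Br}, \cite[Theorem 1]{KM}. So $x,y,t$ extend to a neighborhood $\mathcal V_i$ of the subchain in the covering threefold, where they satisfy
\begin{equation}\label{eq:model}
xy=\prod_{l=1}^L\big(t-\tau_{il}(\epsilon)\big),\qquad\tau_{il}(0)=0 .
\end{equation}
Moreover, $\mathcal V_i$ is the closure of the graph of the functions
\[
\varphi_j:=x\Big/\prod_{l\le j}(t-\tau_{il}),\qquad 1\le j\le L-1,
\]
over the part of the hypersurface \eqref{eq:model} in a small polydisc. Each $\varphi_j\colon\mathcal V_i\to\PP^1$ has degree one on $\Gamma_j$ and is constant on the other curves of the subchain. We take $\mathcal V_i$ inside a neighborhood that retracts onto the subchain and on which the $\varphi_j$ are defined.

For generic $\epsilon$, the surface $X_\epsilon$ has no complete curve disjoint from its boundary, by \eqref{eq:generic}. Hence the fiber $\mathcal V_{i,\epsilon}$ has no exceptional curve. It follows that $\tau_{i1}(\epsilon),\dots,\tau_{iL}(\epsilon)$ are distinct, and that $(x,y,t)$ embeds $\mathcal V_{i,\epsilon}$ in $\C^3$.

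Let $k_i$ be the order of vanishing of $x\circ f_0$ at $s_i$, and let $k:=\sum_i k_i$. Because the lifted point lies on $\Gamma_{L/2}$, we have
\begin{equation}\label{eq:ki}
|k_i/e_i-L/2|<1 .
\end{equation}

\subsection{Relaxed maps and factorizations}
Choose disjoint small discs $\DD_i$ centered at the $s_i$, such that on the closure of $\DD_i$ the map $f_0$ lifts to $\mathcal V_i$ and $t\circ f_0$ vanishes only at $s_i$. Let $\DD_i'\subset\DD_i$ be smaller closed concentric discs.

We also fix the parametrization. Choose $p_1,p_2\in\C$ outside the discs, such that each $f_0(p_a)$ is a smooth point of $C$ on a smooth fiber of $\pi$. Choose small smooth hypersurfaces $\Sigma_a\subset\mathcal X$ that meet $C$ only at $f_0(p_a)$, and transversally.

A \emph{relaxed map} is a point $\epsilon\in\Delta$ together with a holomorphic map $f\colon\PP^1\setminus\bigcup\DD_i'\to X_\epsilon$ close to $f_0$, such that
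\begin{enumerate}
\item[(R1)] $f^*B=\kappa\cdot\infty$, and $f(p_a)\in\Sigma_a$ for $a=1,2$;
\item[(R2)] $x\circ f$ and $t\circ f$ extend from $\DD_i\setminus\DD_i'$ to holomorphic functions $x_i$ and $t_i$ on $\DD_i$.
\end{enumerate}
In (R2) we use the lift of $f$ that is close to the lift of $f_0$. We impose no condition on $y\circ f$, and this is what removes the obstructions.

\begin{proposition}\label{prop:smooth}
The relaxed maps near $f_0$ form a smooth germ $S$, on which $\epsilon$ is a submersion. The fiber $S_0$ over $\epsilon=0$ has dimension $k$. At a general point of $S_0$, each $t_i$ has $e_i$ simple zeros in $\DD_i$.
\end{proposition}

Over $S$, let $U_i(s)$ be the Weierstrass polynomial of $x_i(s)$, and let $W_{il}(s)$ be that of $t_i(s)-\tau_{il}(\epsilon)$. Their degrees are $k_i$ and $e_i$. Consider arrays $\ba=(a_{il})$ of integers with
\[
0\le a_{il}\le e_i,\qquad\sum_{l=1}^La_{il}=k_i .
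\]
Let $S^{\ba}\to S$ be the space of choices of monic factors $A_{il}$ of $W_{il}$ of degrees $a_{il}$. It is pulled back from a product of polynomial multiplication maps $\C^a\times\C^{e-a}\to\C^e$, so it is finite and flat over $S$. It has one point over $f_0$. Thus $S^{\ba}$ is a Cohen--Macaulay germ of dimension $k+1$. Let $T^{\ba}\subset S^{\ba}$ be defined by the $k$ equations
\begin{equation}\label{eq:factor}
U_i=\prod_{l=1}^LA_{il}\qquad\text{for all }i.
\end{equation}
Finally, put
\[
d_0:=\sum_i\sum_{j\ge1}\max(0,k_i-e_ij),\qquad d(\ba):=\sum_{i,l}(l-1)a_{il}-d_0 .
\]

\begin{proposition}\label{prop:flat}
The germ $T^{\ba}$ is finite and flat over $\Delta$.
\end{proposition}

We denote its degree by $\deg T^{\ba}$.

\begin{proposition}\label{prop:identify}
For $d\le R$ and small generic $\epsilon$, there is an isomorphism of schemes
\[
M_{C,d}(\epsilon)\cong\bigsqcup_{d(\ba)=d}T^{\ba}_\epsilon .
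\]
\end{proposition}

Now consider collections $\mathbf I=(I_{i\rho})$ of subsets of $\{1,\dots,L\}$, indexed by $i$ and $1\le\rho\le e_i$, with $\sum_\rho|I_{i\rho}|=k_i$. Such a collection determines two arrays,
\[
\ba(\mathbf I)_{il}:=\#\{\rho:\ l\in I_{i\rho}\},\qquad\bc(\mathbf I)_{i\rho}:=|I_{i\rho}| .
\]

\begin{proposition}\label{prop:degree}
There are positive rational numbers $\theta(\bc)$, indexed by the integer arrays with $0\le c_{i\rho}\le L$ and $\sum_\rho c_{i\rho}=k_i$, such that for every $\ba$
\[
\deg T^{\ba}=\sum_{\ba(\mathbf I)=\ba}\theta\big(\bc(\mathbf I)\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We have $d(\ba(\mathbf I))=\sum_{i,\rho}\sum_{l\in I_{i\rho}}(l-1)-d_0$. The $q$-binomial theorem gives
\[
\sum_{\substack{I\subset\{1,\dots,L\}\\|I|=c}}q^{\sum_{l\in I}(l-1)}=q^{\binom c2}\begin{bmatrix}L\\c\end{bmatrix}_q .
\]
Combining these with \eqref{eq:length} and Propositions \ref{prop:flat}--\ref{prop:degree}, we obtain
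\begin{equation}\label{eq:ZC}
Z_C(q)\equiv\sum_{\bc}\theta(\bc)\,q^{Q(\bc)}\prod_{i,\rho}\begin{bmatrix}L\\c_{i\rho}\end{bmatrix}_q\pmod{q^{R+1}},
\end{equation}
where
\[
Q(\bc):=\sum_{i,\rho}\binom{c_{i\rho}}2-d_0
=\sum_i\sum_{j\ge1}\Big(\sum_\rho\max(0,c_{i\rho}-j)-\max\Big(0,\sum_\rho(c_{i\rho}-j)\Big)\Big).
\]
Each term of the last sum is nonnegative. It is positive exactly when $\min_\rho c_{i\rho}<j<\max_\rho c_{i\rho}$.

Suppose that $Q(\bc)\le R$. Then $\max_\rho c_{i\rho}-\min_\rho c_{i\rho}\le R+1$ for each $i$. By \eqref{eq:ki} we get $|c_{i\rho}-L/2|\le R+2$, so both $c_{i\rho}$ and $L-c_{i\rho}$ are at least $R$. The Gaussian binomial coefficient counts partitions in a $c_{i\rho}\times(L-c_{i\rho})$ box, and it is therefore congruent to $1/(q)_\infty$ modulo $q^{R+1}$. By \eqref{eq:sume} the product in \eqref{eq:ZC} has $m\nu$ factors. Hence
\begin{equation}\label{eq:GC}
G_C(q)\equiv\sum_{\bc}\theta(\bc)\,q^{Q(\bc)}\pmod{q^{R+1}} .
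\end{equation}

Since $R$ is arbitrary, the coefficients of $G_C$ are nonnegative. They are integers by \eqref{eq:length}. This proves (1). The space $M_{C,0}$ is supported at the single point $f_0$, which gives (2).

If all $e_i=1$, then there is only one array $\bc$, and it has $Q(\bc)=0$. If some $e_i\ge2$, start from an array with $Q=0$. Take two entries $c\ge c'$ in row $i$ and replace them by $c+1$ and $c'-1$. The new array has $Q=c-c'+1\in\{1,2\}$, so \eqref{eq:GC} is not constant. This proves (3).
\end{proof}

\subsection{Proofs of the four propositions}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
We realize relaxed maps as sections of a submersion onto $\PP^1$. Over $\PP^1\setminus\bigcup\DD_i'$, take a neighborhood of the graph of $f_0$ in $\PP^1\times\mathcal X$. Over the annulus $\DD_i\setminus\DD_i'$ we have $x\circ f_0\ne0$, so $(x,t,\epsilon)$ are fiber coordinates there. Use them to glue in $\DD_i\times\C^3$.

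To build in (R1), let $\zeta$ be a local equation of the boundary, and use $s^\kappa\zeta$ in place of $\zeta$ as a fiber coordinate near $s=\infty$. Likewise, near $p_a$ replace a local equation $\zeta$ of $\Sigma_a$ by $\zeta/(s-p_a)$. We obtain a germ of a complex manifold along a compact section. The nearby sections are exactly the relaxed maps, because $\epsilon$ is constant on each of them.

The normal bundle of the section is an extension of $\mathcal O$, the $\epsilon$-direction, by a bundle $\mathcal E$ of rank two. Away from the $s_i$, this is the subsheaf of $f_0^*T_X(-\log B)$ whose sections are tangent to $\Sigma_a$ at $p_a$. On $\DD_i$ it has the basis $\partial_x,\partial_t$.

The form $\omega$ trivializes the determinant of $T_X(-\log B)$. On the resolution of $xy=t^L$ it is a unit times $dx\wedge dt/x$. So $\omega(\partial_x,\partial_t)$ has a pole of order $k_i$ at $s_i$, and
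\[
\deg\mathcal E=k-2 .
\]

The differential of $\pi$ defines a map $\mathcal E\to h^*T_{\PP^1}$. On $\DD_i$ it is $dt$, so it is surjective at the $s_i$. Let $\mathcal I$ be its image and $\mathcal K$ its kernel. Reparametrizations of the domain give a nonzero composite
\[
T_{\PP^1}(-\infty-p_1-p_2)\to\mathcal E\to\mathcal I,
\]
which vanishes to order $e_i-1$ at $s_i$. Hence
\[
-1+\sum_i(e_i-1)\le\deg\mathcal I\le2m .
\]
By \eqref{eq:sume} and \eqref{eq:ki} we have $k>m\nu\ge3m$. Therefore $\deg\mathcal K\ge k-2-2m\ge0$. It follows that $H^1(\mathcal K)=H^1(\mathcal I)=H^1(\mathcal E)=0$ and $h^0(\mathcal E)=k$. By Kodaira's theorem \cite{Ko1}, the Douady space of sections is smooth at $f_0$, and its tangent space is the space of sections of the normal bundle. This proves the first two assertions.

The last assertion is clear when $e_i=1$. If $e_i\ge2$, then $\deg\mathcal I\ge0$. So $\mathcal I$ has a section that is nonzero at $s_i$, and this section lifts to $\mathcal E$. Thus the function $t_i(s_i)$ has nonzero differential on $S_0$. The hypersurface $t_i(s)=0$ in $\DD_i\times S_0$ is therefore smooth, and its general fiber over $S_0$ is reduced.
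\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
The germ $T^{\ba}$ is cut out by $k$ equations in a Cohen--Macaulay germ of dimension $k+1$. So it suffices to show that its fiber over $\epsilon=0$ has dimension zero.

Suppose not. Since this fiber is finite over $S_0$, there is a nonconstant holomorphic arc $\lambda\mapsto f_\lambda$ in $S_0$ through $f_0$ along which \eqref{eq:factor} holds. Then $x_i$ divides $t_i^L$. So $(x_i,t_i^L/x_i,t_i)$ maps $\DD_i$ to the surface $xy=t^L$, holomorphically in $\lambda$. This family lifts meromorphically to the minimal resolution, with isolated points of indeterminacy.

Hence for small $\lambda\ne0$ the $f_\lambda$ extend to a holomorphic family of maps $\PP^1\to X^\circ$. By Lemma \ref{lem:rigid} their image is a fixed curve, and letting $\lambda\to0$ shows that this curve is $C$. Thus $f_\lambda=f_0\circ\gamma_\lambda$ for a self-map $\gamma_\lambda$ of $\PP^1$. By (R1), the map $\gamma_\lambda$ has degree one and fixes $\infty,p_1,p_2$. So $f_\lambda=f_0$, a contradiction.
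\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:identify}]
We construct maps in both directions. Both constructions apply to families over Artinian rings, so they respect the scheme structures.

Start with a point of $T_\epsilon^{\ba}$. By \eqref{eq:factor}, the function $y_i:=\prod_l(t_i-\tau_{il})/x_i$ is holomorphic on $\DD_i$. It equals $y\circ f$ on the annulus, so by the maximum principle it is close to $y\circ f_0$ on the whole disc. Hence $(x_i,y_i,t_i)$ maps $\DD_i$ to $\mathcal V_{i,\epsilon}$, and $f$ extends to a map $\PP^1\to X_\epsilon$.

We compute the class of this map. Outside the discs, $f$ and $f_0$ are joined by a small homotopy in $\mathcal X$. So $[f]-[f_0]$ is the sum of the images of $2$-cycles in the $\mathcal V_i$, each made of two discs and a thin cylinder. The coefficient of $\Gamma_j$ in such a cycle is the degree of $\varphi_j$ on it. This degree is the number of zeros of $\varphi_j\circ f$ in $\DD_i$ minus the number of zeros of $\varphi_j\circ f_0$, that is,
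\[
\sum_{l>j}a_{il}-\max(0,k_i-e_ij).
\]
Each $\Gamma_j$ maps to the class $F$. Summing over $i$ and $j$ gives $[f]=\beta+d(\ba)F$.

As $\epsilon\to0$, the maps $f$ converge to $f_0$ outside the discs. So every limiting stable map has contact point $P$ and contains $C$ in its image. By properness, $f$ lies in $M_{C,d(\ba)}(\epsilon)$ for small $\epsilon$.

For the other direction, consider the stable maps near a point of $M_{C,d}$, where $d\le R$. Each meets $\Sigma_1$ and $\Sigma_2$ once. Together with the contact point, these two points determine a contraction of the domain onto $\PP^1$ that sends the three points to $\infty,p_1,p_2$. The contraction is an isomorphism outside the $\DD_i'$, and there the map is close to $f_0$.

At the given point of $M_{C,d}$, the part of the domain over $\DD_i$ is simply connected, so it lifts to the universal cover. Its trees have degree at most $R$ and lift into the curves $\Gamma_j$ with $|j-L/2|\le R$. This part therefore lifts to $\mathcal V_i$, and the same holds for all nearby maps. By properness, for small generic $\epsilon$ every map in $M_{C,d}(\epsilon)$ gives a relaxed map for which $y\circ f$ is also holomorphic on $\DD_i$.

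By \eqref{eq:model}, the polynomial $U_i$ then divides $\prod_lW_{il}$. The $W_{il}$ are pairwise coprime, since the $\tau_{il}(\epsilon)$ are distinct. So $U_i$ has a unique factorization \eqref{eq:factor}, and by Hensel's lemma this remains true over an Artinian ring. We obtain a point of $T_\epsilon^{\ba}$ for a unique $\ba$. The class computation gives $d(\ba)=d$. The two constructions are inverse to each other.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:degree}]
Let $S_0^{\ba}$ be the fiber of $S^{\ba}$ over $\epsilon=0$. Let $\Phi^{\ba}\colon S_0^{\ba}\to\C^k$ be given by the coefficients of the polynomials $U_i-\prod_lA_{il}$. By Proposition \ref{prop:flat} this map of germs is finite. It is flat because $S_0^{\ba}$ is Cohen--Macaulay of dimension $k$. Its degree is therefore the length of its fiber over $0$, which is $\deg T^{\ba}$.

On $S_0$ the polynomial $W_{il}$ does not depend on $l$, and we call it $W_i$. Let $\widetilde S_0\to S_0$ be the space of orderings $z_{i1},\dots,z_{ie_i}$ of the roots of all the $W_i$. It is finite and flat of degree $\prod_ie_i!$. A collection $\mathbf I$ with $\ba(\mathbf I)=\ba$ defines a section of
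\[
\widetilde S_0\times_{S_0}S_0^{\ba}\to\widetilde S_0,\qquad\text{namely}\qquad A_{il}=\prod_{\rho:\ l\in I_{i\rho}}(s-z_{i\rho}).
\]
The restriction of $\Phi^{\ba}$ to this section is the map $\Phi_{\bc}\colon\widetilde S_0\to\C^k$ given by the coefficients of
\[
U_i-\prod_{\rho}(s-z_{i\rho})^{c_{i\rho}},\qquad\bc=\bc(\mathbf I).
\]
It depends on $\mathbf I$ only through $\bc$. It is a composite of finite maps, and its source has pure dimension $k$, so its degree is positive. Every admissible array $\bc$ arises from some $\mathbf I$.

By Proposition \ref{prop:smooth}, the locus where some $W_i$ has a multiple root has dimension less than $k$. Away from this locus, the fiber product is smooth and is the disjoint union of the sections just described. A general fiber of its map to $\C^k$ avoids the locus. Counting the points of such a fiber gives
\[
\Big(\prod_ie_i!\Big)\deg T^{\ba}=\sum_{\ba(\mathbf I)=\ba}\deg\Phi_{\bc(\mathbf I)} .
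\]
We may therefore take $\theta(\bc):=\deg\Phi_{\bc}/\prod_ie_i!$.
\end{proof}

\section{Positivity of the BPS series and bundles on the projective plane}\label{s:final}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
By (A1), every complete curve in $X\setminus B$ has class in $\Z F$. So there are no $(-2)$-curves in $X\setminus B$. Write $\beta+dF=\delta\beta_0$ with $\beta_0$ primitive. Comparing values of $\kappa$ shows that $a\beta_0$ lies in $\Z\beta+\Z F$ exactly when $\delta\mid a$. Thus $\psi_P(\beta_0)$ has order $\delta$, and Proposition \ref{prop:primitive} gives
\[
\Omega_{\beta+dF}=\kappa N^P_{\beta+dF}\qquad\text{for every }d.
\]

By Lemma \ref{lem:shape}, the space $M^P_{\beta+dF}$ is the disjoint union of the spaces $M_{C,d-d_C}$. The integers $d_C$ are bounded below, because $C$ has positive degree with respect to an ample class. Each value of $d_C$ occurs finitely often by Lemma \ref{lem:rigid}. Hence
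\[
\sum_d\Omega_{\beta+dF}\,q^d=\kappa\sum_Cq^{d_C}Z_C(q).
\]
We multiply by $(q)_\infty^{m\nu}$ and apply Theorem \ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
The series $g_\beta$ is invariant under deformation. By Proposition \ref{prop:adapted} we may compute it on an adapted triple, where Theorem \ref{thm:exp} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bundles}]
We use \cite[Theorem 4.1]{AB} in the corrected form given in \cite[Section 4]{Ar}. Let $\gamma\in K(\PP^2)$ have Chern classes $(r,c_1,c_2)$ and holomorphic Euler characteristic $\chi_\gamma$. Put
\[
\dim\gamma:=r^2+c_1^2+3rc_1-2r\chi_\gamma+1 .
\]
The class $\beta=\beta(r,c_1,c_2)$ has contact vector $(r,r+3c_1)$, so $\kappa=\gcd(r,3c_1)$. Its intersection numbers with the three exceptional curves of a toric model are
\begin{equation}\label{eq:dimvec}
-\chi_\gamma,\qquad r+c_1-\chi_\gamma,\qquad r+2c_1-\chi_\gamma,
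\end{equation}
while those of $F$ are $1,1,1$. The correspondence, together with the formula for Vafa--Witten invariants in terms of intersection cohomology recalled in \cite[Section 4.1]{Ar}, reads
\[
N_\beta=\sum_{a\mid\gamma}\frac{(-1)^{\dim\gamma-\dim(\gamma/a)}}{a^2}\,I(\gamma/a).
\]

By \eqref{eq:dimvec}, the classes $\beta$ and $\gamma$ have the same divisors, and increasing $c_2$ by one adds $F$ to $\beta$. Also $\dim\gamma\equiv\kappa+1\pmod2$. M\"obius inversion and \eqref{eq:bps} now give $\Omega_\beta=I(\gamma)$. The first assertion follows from Theorem \ref{thm:pos} with $m=r$ and $\nu=3$.

Suppose that $\gcd(r,c_1)=1$. Then $I(\gamma)$ is the Euler characteristic of the moduli space of slope-stable torsion-free sheaves. By \cite[Theorem 0.4]{Yo},
\[
g_{\beta(r,c_1,0)}(q)=\sum_{c_2}\chi\big(M^{\mathrm{lf}}(r,c_1,c_2)\big)q^{c_2}.
\]
The lattice $\Lambda/\Z F$ has rank one, and by \eqref{eq:dimvec} it is generated by $\beta$. So each of the $\kappa$ points $P$ with $\psi_P(\beta)=1$ gives an adapted triple. Averaging Theorem \ref{thm:exp} over these points proves the second assertion.
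\end{proof}

\end{document}
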